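\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nn}{{\boldsymbol{n}}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Cayd}{\mathrm{Cayley}(d,\rho)}
\DeclareMathOperator{\ch}{in}

\title{Counting multitype trees by deleting a leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bernardi and Morales for multitype Cayley trees counted by the number of children of each type of each vertex. Both sides of the formula have degree smaller than the number of vertices, so it is enough to compare them when the variables of one vertex are zero. That vertex is then a leaf, and deleting it takes the same factor out of both sides. The method is the one R\'enyi used for trees with a single type. It requires no determinant, no coding algorithm and no regluing of edges.
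\end{abstract}

\maketitle

\section{Introduction}
Cayley's formula says that there are $n^{n-1}$ rooted trees on the vertex set $[n]=\{1,\ldots,n\}$. A classical refinement keeps track of the number $\ch(v)$ of children of each vertex $v$:
\begin{equation}\label{eq:unitype}
\sum_{T\textrm{ rooted tree on }[n]}x_1^{\ch(1)}\cdots x_n^{\ch(n)}=(x_1+\cdots+x_n)^{n-1}.
\end{equation}
Bernardi and Morales~\cite[Theorem 2]{BM} extended~\eqref{eq:unitype} to trees whose vertices are divided into $d$ types, recording how many children of each type every vertex has. Their formula, stated below as Theorem~\ref{thm:main}, contains Knuth's enumeration of embedded trees~\cite{Knuth68} and implies the multivariate Lagrange inversion formula. The purpose of this note is to prove it by a direct induction on the number of vertices. The whole proof is Lemma~\ref{lem:leaf} and the argument following it in Section~\ref{sec:main}. Two known consequences are recalled in Section~\ref{sec:applications}.

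Several routes to the formula are already available. The proof in~\cite{BM} uses two bijections to transfer a child between vertices of the same type, iterates them to reduce the problem to star-shaped trees, and then counts those. Closely related formulas for the coefficients have been obtained by Lagrange inversion~\cite{JG}, by bijections~\cite{BCLL} and by a multivariate cycle lemma~\cite{CL}. One should also take into account the proofs of Knuth's formula for the spanning trees of a directed line graph~\cite{Knuth67} and of its weighted version, due to Levine~\cite{Levine}. These are special cases of Theorem~\ref{thm:main} (see Proposition~\ref{prop:line}), and the proofs can be adapted to the general case. Levine applies the matrix-tree theorem twice and puts a Laplacian in block triangular form. Orlin~\cite{Orlin} repeatedly contracts vertices and determines the effect of a contraction on the spanning trees; see also~\cite{Picciotto}. Bidkhori and Kishore~\cite{BK} construct a Pr\"ufer-like code and a decoding algorithm, and check that the two are well defined and mutually inverse. In the proof given here, the only operation on trees is the deletion of one leaf, and a count of degrees does the rest. In exchange, we do not obtain an explicit bijection.

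The method is due to R\'enyi~\cite{Renyi}, and we illustrate it on~\eqref{eq:unitype}. Let $n\geq 2$. Both sides have degree $n-1$ in $n$ variables, so each of their monomials omits some variable. It therefore suffices to prove~\eqref{eq:unitype} when one variable is zero, say $x_n=0$. The surviving trees are those in which $n$ is a leaf, attached anywhere to a rooted tree on $[n-1]$. By induction their total weight is $(x_1+\cdots+x_{n-1})\cdot(x_1+\cdots+x_{n-1})^{n-2}$, as required.

The closest earlier work in method is that of Pak and Postnikov~\cite{PP} and of Kelmans, Pak and Postnikov~\cite{KPP}, where inductions of this kind give reciprocity and substitution formulas for spanning forests, with one variable attached to each vertex. Our contribution is the observation that R\'enyi's induction proves the full multitype formula, in which each vertex carries $d$ variables. We have not seen this proof in the literature. Only one new situation arises, namely that the deleted leaf is the last vertex of its type. It is settled by deleting a leaf once more, this time from a tree on the set of types.

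\section{Multitype Cayley trees counted by indegrees}\label{sec:main}
Fix a tuple $\nn=(n_1,\ldots,n_d)$ of positive integers and an index $\rho\in[d]$, and let
$$V_\nn=\{(t,i) : t\in[d],\ i\in[n_t]\}.$$
The \emph{type} of the vertex $v=(t,i)$ is $\tau(v)=t$. All our trees are rooted, and we write $(u,v)\in T$ when $v$ is the parent of $u$ in $T$. Let $\mT_\rho(\nn)$ be the set of trees on $V_\nn$ whose root has type $\rho$, and let $\Cayd$ be the set of trees on $[d]$ with root $\rho$. In a tree on $V_\nn$, the number of children of type $s$ of the vertex $v$ is denoted by $\ch_s(v)$. We take an indeterminate $x_{s,v}$ for every $s\in[d]$ and $v\in V_\nn$ (it is written $x_{s,t,i}$ in~\cite{BM}), and we set
$$X_s=\sum_{v\in V_\nn}x_{s,v},\qquad y_{s,t}=\sum_{i\in[n_t]}x_{s,(t,i)}.$$

\begin{thm}[Bernardi and Morales~\cite{BM}]\label{thm:main}
For every tuple $\nn$ of positive integers and every $\rho\in[d]$,
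\begin{equation}\label{eq:main}
\sum_{T\in\mT_\rho(\nn)}~\prod_{s\in[d],\,v\in V_\nn}x_{s,v}^{\ch_s(v)}
=\prod_{s\in[d]}X_s^{\,n_s-1}\times\sum_{A\in\Cayd}~\prod_{(s,t)\in A}y_{s,t}.
\end{equation}
\end{thm}

\noindent\textbf{Remark.} The monomial of a tree $T$ on the left of~\eqref{eq:main} can also be written as a product over its edges, namely $\prod_{(u,v)\in T}x_{\tau(u),v}$. We use this form from now on. When $d=1$, the sum over $A$ equals $1$ and~\eqref{eq:main} is~\eqref{eq:unitype}.\\

As noted in~\cite[Corollary 3]{BM}, the theorem also counts forests.

\begin{cor}\label{cor:forest}
With $F$ ranging over the rooted forests on $V_\nn$, and $B$ over the rooted forests on $[d]$,
\begin{multline*}
\sum_{F}~\prod_{r\textup{ root of }F}z_{\tau(r)}\prod_{(u,v)\in F}x_{\tau(u),v}\\
=\prod_{s\in[d]}(z_s+X_s)^{n_s-1}\times\sum_{B}~\prod_{s\textup{ root of }B}z_s\prod_{(s,t)\in B}y_{s,t}.
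\end{multline*}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $(n_1,\ldots,n_d,1)$ with $\rho=d+1$ and $x_{s,(d+1,1)}=z_s$, and erase the root of every tree on both sides.
\end{proof}

We turn to the proof of Theorem~\ref{thm:main}. The following observation will be applied once to each side of~\eqref{eq:main}.

\begin{lemma}\label{lem:leaf}
Fix a set $R$ and weights $w(a,b)$ in a commutative ring. For a finite non-empty set $U$, let $K(U)$ be the sum of $\prod_{(a,b)\in T}w(a,b)$ over the trees $T$ on $U$ with root in $R$. If $|U|\geq 2$ and $v\in U$ satisfies $w(a,v)=0$ for all $a\in U$, then
$$K(U)=K(U\setminus\{v\})\sum_{b\in U\setminus\{v\}}w(v,b).$$
\end{lemma}

\begin{proof}
A tree in which $v$ has a child contributes $0$. In any other tree $v$ is not the root, because $|U|\geq2$. Such a tree amounts to a tree on $U\setminus\{v\}$ with the same root, together with an arbitrary parent $b\in U\setminus\{v\}$ for $v$.
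\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the formula for every non-empty subset $V$ of $V_\nn$. Let $n_s(V)$ be the number of vertices of type $s$ in $V$, and let $X_s(V)$ and $y_{s,t}(V)$ be the sums $X_s$ and $y_{s,t}$ restricted to the vertices of $V$. Put
\begin{gather*}
P(V)=\sum_{T}\prod_{(u,v)\in T}x_{\tau(u),v},\qquad
\Delta(V)=\sum_{A}\prod_{(s,t)\in A}y_{s,t}(V),\\
Q(V)=\Delta(V)\prod_{s\in\tau(V)}X_s(V)^{n_s(V)-1},
\end{gather*}
where $T$ ranges over the trees on $V$ with root of type $\rho$, and $A$ over the trees on $\tau(V)$ with root $\rho$. (Both sums are empty if $\rho\notin\tau(V)$.) We show that $P(V)=Q(V)$ by induction on $N=|V|$. For $N=1$ both sides are $1$ if the vertex has type $\rho$, and $0$ otherwise.

Let $N\geq 2$. Every monomial of $P(V)$ or $Q(V)$ has degree $N-1$; for $Q(V)$ this is because
$$\big(|\tau(V)|-1\big)+\sum_{s\in\tau(V)}\big(n_s(V)-1\big)=N-1.$$
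As there are $N$ vertices, for each such monomial there is a vertex $v\in V$ none of whose variables $x_{1,v},\ldots,x_{d,v}$ occurs in it. Setting these variables to zero does not change the coefficient of that monomial. Hence it suffices to show, for each $v\in V$, that $P(V)$ and $Q(V)$ agree after the substitution $x_{1,v}=\cdots=x_{d,v}=0$.

Fix $v$, denote this substitution by a bar, and let $s=\tau(v)$ and $W=V\setminus\{v\}$. The substitution turns each $X_r(V)$ into $X_r(W)$ and each $y_{r,t}(V)$ into $y_{r,t}(W)$. We claim that
\begin{equation}\label{eq:step}
\overline{P(V)}=X_s(W)\,P(W)\qquad\textrm{and}\qquad\overline{Q(V)}=X_s(W)\,Q(W).
\end{equation}
The first identity is Lemma~\ref{lem:leaf} for $U=V$ and $w(a,b)=\overline{x_{\tau(a),b}}$, with $R$ the set of vertices of type $\rho$. For the second there are two cases.
\begin{itemize}
\item If $n_s(V)\geq2$, then $\tau(W)=\tau(V)$, so $\overline{\Delta(V)}=\Delta(W)$. The factor $X_s(W)$ appears because $n_s(V)=n_s(W)+1$.
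\item If $n_s(V)=1$, then $\tau(W)=\tau(V)\setminus\{s\}$ and $y_{r,s}(W)=0$ for all $r$. Lemma~\ref{lem:leaf}, for the element $s$ of $U=\tau(V)$ with $w(r,t)=y_{r,t}(W)$ and $R=\{\rho\}$, gives
$$\overline{\Delta(V)}=\Delta(W)\sum_{t\in\tau(W)}y_{s,t}(W)=\Delta(W)\,X_s(W).$$
The remaining factors of $\overline{Q(V)}$ are those of $Q(W)$, because $n_s(V)-1=0$.
\end{itemize}
This proves~\eqref{eq:step}. Since $P(W)=Q(W)$ by induction, we get $\overline{P(V)}=\overline{Q(V)}$, as required. The case $V=V_\nn$ is~\eqref{eq:main}.
\end{proof}

\section{Two applications}\label{sec:applications}
The enumerative results of~\cite[Sections 3 and 4]{BM} are all deduced there from~\eqref{eq:main}, so they now rest on the induction above. We recall the one from which Bernardi and Morales derive the multivariate Lagrange inversion formula, and then explain the connection with line graphs mentioned in the introduction.

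\begin{prop}[\cite{BM}]\label{prop:coeff}
Let $(\gamma_{s,v})_{s\in[d],v\in V_\nn}$ be non-negative integers, and let $m_{s,t}=\sum_{i\in[n_t]}\gamma_{s,(t,i)}$. Suppose that $\sum_t m_{s,t}=n_s$ for $s\neq\rho$ and that $\sum_t m_{\rho,t}=n_\rho-1$. Then the number of trees in $\mT_\rho(\nn)$ with $\ch_s(v)=\gamma_{s,v}$ for all $s$ and $v$ is
$$\frac{\prod_{s\in[d]}(n_s-1)!}{\prod_{s\in[d],\,v\in V_\nn}\gamma_{s,v}!}\times\sum_{A\in\Cayd}~\prod_{(s,t)\in A}m_{s,t}.$$
\end{prop}

\begin{proof}
The term of $A$ on the right of~\eqref{eq:main} is the product of $X_\rho^{n_\rho-1}$ and of the polynomials $y_{s,t}X_s^{n_s-1}$ for $(s,t)\in A$. These factors involve disjoint sets of variables. By the multinomial theorem, their relevant coefficients are $(n_\rho-1)!/\prod_v\gamma_{\rho,v}!$ and $m_{s,t}(n_s-1)!/\prod_v\gamma_{s,v}!$ respectively.
\end{proof}

Now let $G$ be a directed multigraph on $[d]$ in which each vertex $s$ has indegree $n_s\geq1$. Write $e^-$ and $e^+$ for the tail and the head of an arc $e$. The \emph{line graph} $\mathcal{L}G$ has the arcs of $G$ as its vertices, and has an arc $(e,f)$ whenever $e^+=f^-$.

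\begin{prop}[\cite{Levine}]\label{prop:line}
With $T$ and $A$ ranging over the rooted spanning trees of $\mathcal{L}G$ and $G$ respectively, all arcs being directed toward the root,
$$\sum_{T}\prod_{(e,f)\in T}x_f=\prod_{s\in[d]}\Big(\sum_{f^-=s}x_f\Big)^{n_s-1}\times\sum_{A}\prod_{f\in A}x_f.$$
\end{prop}

\begin{proof}
Identify the set of arcs of $G$ with $V_\nn$ in such a way that $\tau(e)=e^+$. Set $x_{s,f}=x_f$ if $f^-=s$, and $x_{s,f}=0$ otherwise. Only the trees contained in $\mathcal{L}G$ survive on the left of~\eqref{eq:main}. On the right, $X_s$ becomes the total weight of the arcs leaving $s$, and $y_{s,t}$ the total weight of the arcs from $s$ to $t$. Summing over $\rho$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
O.~Bernardi and A.~H. Morales.
Counting trees using symmetries.
\emph{J. Combin. Theory Ser. A}, 123:104--122, 2014. arXiv:1206.0598.

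\bibitem{BK}
H.~Bidkhori and S.~Kishore.
Counting the spanning trees of a directed line graph.
arXiv:0910.3442, 2009.

\bibitem{BCLL}
M.~Bousquet, C.~Chauve, G.~Labelle, and P.~Leroux.
Two bijective proofs for the arborescent form of the Good--Lagrange formula and some applications to colored rooted trees and cacti.
\emph{Theoret. Comput. Sci.}, 307:277--302, 2003.

\bibitem{CL}
L.~Chaumont and R.~Liu.
Coding multitype forests: application to the law of the total population of branching forests.
\emph{Trans. Amer. Math. Soc.}, 368, 2016. arXiv:1302.0195.

\bibitem{JG}
D.~M. Jackson and I.~P. Goulden.
The generalisation of Tutte's result for chromatic trees, by Lagrangian methods.
\emph{Canad. J. Math.}, 33:12--19, 1981.

\bibitem{KPP}
A.~Kelmans, I.~Pak, and A.~Postnikov.
Tree and forest volumes of graphs.
DIMACS Technical Report 2000-03, 2000.

\bibitem{Knuth67}
D.~E. Knuth.
Oriented subtrees of an arc digraph.
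\emph{J. Combin. Theory}, 3:309--314, 1967.

\bibitem{Knuth68}
D.~E. Knuth.
Another enumeration of trees.
\emph{Canad. J. Math.}, 20:1077--1086, 1968.

\bibitem{Levine}
L.~Levine.
Sandpile groups and spanning trees of directed line graphs.
\emph{J. Combin. Theory Ser. A}, 118:350--364, 2011. arXiv:0906.2809.

\bibitem{Orlin}
J.~B. Orlin.
Line-digraphs, arborescences, and theorems of Tutte and Knuth.
\emph{J. Combin. Theory Ser. B}, 25:187--198, 1978.

\bibitem{PP}
I.~Pak and A.~Postnikov.
Enumeration of spanning trees of graphs.
Preprint, 1994. \url{https://math.mit.edu/~apost/papers/tree.pdf}.

\bibitem{Picciotto}
S.~Picciotto.
\emph{How to encode a tree}.
PhD thesis, University of California, San Diego, 1999. arXiv:1710.08463.

\bibitem{Renyi}
A.~R\'enyi.
On the enumeration of trees.
In \emph{Combinatorial Structures and their Applications (Calgary, 1969)}, pages 355--360. Gordon and Breach, 1970.

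\end{thebibliography}

\end{document}
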